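# Sharp Trade-offs Between Size and Cost for Explainable Clustering Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines how the cost of clustering with an axis-aligned decision tree decreases as the tree is allowed more leaves. The benchmark is the best unconstrained clustering with $k$ centers, in arbitrary dimension. For trees with $N\ge k$ leaves, let $\tau=1+\log k/\log(2N/k)$. We prove that the worst-case cost ratio for $k$-medians has order $\min\{\log k,\ \tau\log 2\tau\}$ for every $N$, and that the ratio for $k$-means has order $\tau^2$ for every $N\ge k\log^2k$. In particular, $k^{1+\eta}$ leaves give a constant ratio for both objectives, and $k^{1+o(1)}$ leaves do not. The trees are generated by a weighted Mondrian process run on transformed features, and they depend on the data only through $k$ reference centers. The matching lower bounds hold for all axis-aligned trees, even if each leaf has its own center.

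## 1 Introduction

The $k$-means and $k$-medians objectives assign each data point to the nearest of $k$ centers. This assignment can depend on all covariates at once, which makes it hard to interpret. Dasgupta, Frost, Moshkovitz and Rashtchian [4] proposed assigning points with a *threshold tree*, in which each node compares one covariate with a threshold. The worst-case factor by which this restriction increases the cost is called the *price of explainability*.

Most of the theory concerns trees with exactly $k$ leaves. Following [5, 7, 12], the price for $k$-medians was shown to have order $\log k$ [8, 14]. For $k$-means it is at least of order $k$ [5, 7] and at most of order $k\log\log k$ [8].

Frost, Moshkovitz and Rashtchian [6] asked how much of this loss can be recovered by a larger tree, in which a cluster may occupy several leaves. Makarychev and Shan [13] treated the case of slightly larger trees. They obtained the ratio $O(\delta^{-1}\log^2k\log\log k)$ for $k$-means with $(1+\delta)k$ leaves, and showed that it is nearly optimal for small $\delta$. The trade-off for $N\gg k$ leaves has remained open. To our knowledge, it was not known for either objective whether polynomially many leaves give a ratio independent of $k$ and of the dimension.

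Related trade-offs arise in near neighbor search [3]. Indyk's data structure for $\ell_\infty$ [9] is a threshold tree of size about $k^{1+\eta}$, and a random scaling of the coordinates extends it to $\ell_p$ [1]. That tree works at one fixed radius, and its approximation factor grows with the dimension. A clustering tree must control the expected cost at all scales together.

Our approach has a parallel in O'Reilly's study of oblique Mondrian forests for regression [15]. There, one transforms the input into suitable features and runs a Mondrian process [17] with unequal weights on those features. The weights are chosen to control two quantities at once: the expected number of cells, and the error in the cell containing a given point. We borrow this language to describe our clustering trees, with weights that are recomputed at each node. No theorem from [15] is needed.

We also borrow from the clustering and search literature. Power-law thresholds around a median, and the idea of sending centers near a threshold to both children, are due to Makarychev and Shan [12, 13]. Counting leaves with a superlinear potential is due to Indyk [9].

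We add three ingredients. First, a center on the wrong side of a split loses weight gradually, so it can survive many such splits. Second, the rate of a split is inversely proportional to the logarithm of its imbalance. Third, the medians met along a path are kept as fallback centers. Together these reduce $k$ centers to a shortlist of $O(\log k)$ candidates at each leaf (Theorem 1). Selecting from the shortlists gives the upper bounds (Theorem 3 and Corollary 4).

We then show that no threshold tree does better (Theorem 5). This determines the price for $k$-medians for every number of leaves, and for $k$-means from $k\log^2k$ leaves onward (Corollary 6). We do not obtain the exact order for $k$-means with fewer leaves.

### 1.1 Outline

Section 2 gives the definitions. Section 3 constructs the random tree and states its guarantee. Sections 4 and 5 contain the upper and lower bounds on the price, and Section 6 discusses what remains open. The upper bounds are proved in Section 7. The proofs of the selection step and the lower bound are in the Appendix.

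## 2 Background

Throughout, $p\in\{1,2\}$, $N\ge k\ge2$, and logarithms are natural unless a base is shown. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants. We write
$$D(x,y)=\|x-y\|_p^p,\qquad D(x,S)=\min_{y\in S}D(x,y),$$
and we often use the inequality $D(x,z)\le2D(x,y)+2D(y,z)$. Our rates are expressed through
$$\tau=1+\frac{\log k}{\log(2N/k)},\qquad \psi_1(t)=t\log(2t),\qquad\psi_2(t)=t^2 .$$

### 2.1 Threshold Trees and the Price of Explainability

A dataset is a finite multiset $X\subset\mathbb R^d$. Its optimal cost is
$$\mathrm{OPT}_k(X)=\min_{|C|=k}\sum_{x\in X}D(x,C).$$
The case $p=1$ is $k$-medians, and the case $p=2$ is $k$-means.

A threshold tree $T$ is a binary tree whose internal nodes each compare one coordinate with a threshold. Each leaf is labeled by a point of $\mathbb R^d$, and $T(x)$ denotes the label of the leaf reached by $x$. Define
$$\mathrm{PoE}_p(k,N)=\sup_{d,\,X}\ \inf_{T}\ \frac{\sum_{x\in X}D(x,T(x))}{\mathrm{OPT}_k(X)},$$
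where $\mathrm{OPT}_k(X)>0$ and $T$ has at most $N$ leaves. This quantity is nonincreasing in $N$. The only results on explainable clustering that our proofs use are
$$\mathrm{PoE}_1(k,k)\lesssim\log k\quad\text{[8, 14]},\qquad \mathrm{PoE}_2(k,k)\lesssim k^2\quad\text{[4]}.\tag{1}$$

One may also require, as in [6], that the tree use at most $k$ distinct labels. Our upper bounds meet this requirement and our lower bounds do not assume it, so the results hold under both conventions.

### 2.2 Weighted Mondrian Splits in Transformed Features

On a box $\prod_j[0,b_j]$, a weighted Mondrian process picks a feature $j$ and a location in $[0,b_j]$ with joint density proportional to a weight $\omega_j$.

Given an *anchor* $m\in\mathbb R^d$, let $u_1(x),\dots,u_{2d}(x)$ be the numbers $(x_i-m_i)_+$ and $(m_i-x_i)_+$ for $1\le i\le d$. They satisfy
$$\|u(x)\|_p=\|x-m\|_p,\qquad\|u(x)-u(y)\|_p\le\|x-y\|_p.\tag{2}$$
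A Mondrian split in the features $u_j^p$ is a test $u_j(x)>\theta$, where $(j,\theta)$ has density proportional to $\omega_j\,p\theta^{p-1}$. Each such test is a threshold split in the original coordinates. With unit weights, the splits that separate $x$ from $m$ have total mass $D(x,m)$. Below, the weight will depend on both $j$ and $\theta$.

## 3 Mondrian Trees with Overlapping Lists

Fix a set $C\subset\mathbb R^d$ of $k$ points and a parameter $L>1$, and put
$$s=\frac{30\log(kL)}{\log L}\ge30.$$
Each node carries weights $w_z\in\{0\}\cup[1,\infty)$ for $z\in C$. Its *list* is the set of centers with positive weight, and its total weight is $W=\sum_zw_z$. At the root, $w_z=L$ for all $z$. A node whose list is a single center is a leaf. Any other node is split as follows.

1. **Anchor.** At the root, and whenever $W$ is at most $3/4$ of its value at the last change of anchor on the current path, set $m$ to be a coordinatewise weighted median of the list. Otherwise keep the parent's anchor.

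2. **Split.** Let $U_j$ be the maximum of $u_j$ over the list. For $0<\theta<U_j$, define
$$K(z)=\min\{1,(u_j(z)/\theta)^s\},\qquad J(z)=\min\{1,(\theta/u_j(z))^s\},\qquad q=\frac1W\sum_zw_zK(z),$$
with $J(z)=1$ if $u_j(z)=0$. Draw $(j,\theta)$ from the probability density
$$\frac{p\,\theta^{p-1}}{Z\log(1/q)},\qquad 0<\theta<U_j,\tag{3}$$
where $Z$ is the normalizing constant.

3. **Children.** The *outer* child $\{u_j>\theta\}$ receives the weights $w_z\max\{K(z),q/s\}$. The *inner* child $\{u_j\le\theta\}$ receives the weights $w_z\max\{J(z),1/s\}$. In both children, weights below $1$ are then set to zero.

Weights never increase along a path. By step 1, the centers with $u_j>0$ therefore carry at most $2/3$ of the current weight. Hence
$$1/W\le q\le2/3.\tag{4}$$
Since the list contains two distinct points, some $U_j$ is positive, and so $0<Z<\infty$. Both children have nonempty lists: a maximizer of $u_j$ keeps its weight in the outer child, and a center with $u_j=0$ keeps its weight in the inner child.

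### 3.1 Size and Error Bounds

The *shortlist* of a leaf consists of its one remaining center and all anchors on its path. Let $S(x)$ be the shortlist of the leaf containing $x$.

**Theorem 1.** *The tree above is almost surely finite and has at most $kL^2$ leaves in expectation. Every shortlist has at most $2+4\log(kL)$ points. For every $x\in\mathbb R^d$,*
$$\mathbb E\,D(x,S(x))\lesssim\psi_p\Big(1+\frac{\log k}{\log L}\Big)\,D(x,C).$$

The parameter $s$ balances the two bounds. A large $s$ makes the splits sharp, so that little weight is duplicated. It also makes a center lose weight faster when it is separated from a nearby point.

The factor $1/\log(1/q)$ in (3) handles unbalanced splits. If $x$ enters a small outer child without its nearest center, the logarithm of that center's weight can fall by about $\log(1/q)$. But $\log W$ also falls by about $\log(1/q)$ whenever $x$ enters that child. Dividing the rate by this amount puts all splits on the same scale.

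To choose one point from a very short list, we can afford a much larger tree.

**Proposition 2.** *For every set $S\subset\mathbb R^d$ of $h$ points, there is a random threshold tree $T$ with labels in $S$ and at most $2^{h^3}$ leaves such that $\mathbb E\,D(x,T(x))\le130\,D(x,S)$ for all $x$.*

## 4 Upper Bounds on the Price of Explainability

Three rounds of Theorem 1 leave shortlists small enough for Proposition 2. The resulting guarantee holds for each input point separately.

**Theorem 3.** *Let $C\subset\mathbb R^d$ have $k$ points, and let $1<L\le k$. There is a random threshold tree $T$ with labels in $C$ and $O(kL^2\log^{3/2}k)$ leaves in expectation such that, for every $x\in\mathbb R^d$,*
$$\mathbb E\,D(x,T(x))\lesssim\psi_p\Big(1+\frac{\log k}{\log L}\Big)\,D(x,C).$$

Taking $C$ to be an optimal set of centers gives the following rates.

**Corollary 4.** *For all $N\ge k$, we have $\mathrm{PoE}_1(k,N)\lesssim\min\{\log k,\tau\log2\tau\}$. If also $N\ge k\log^2k$, then $\mathrm{PoE}_2(k,N)\lesssim\tau^2$.*

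**Remark 1.** As in [15], a linear map can be applied first. If $A$ is a matrix with $d$ rows and rank $d$, then Theorem 3 applied to $A^TC$ gives an oblique tree that splits along the columns of $A$. This tree has the same guarantee for the cost $\|A^T(x-y)\|_p^p$.

## 5 Optimality of the Rates

The next result shows that the rates in Corollary 4 are forced by the restriction to axis-aligned splits. The hard datasets consist of noisy copies of random centers, as in [4, 13]. We analyze them through an expansion inequality for boxes, a method familiar from lower bounds for near neighbor search [2, 16].

**Theorem 5.** *For all $N\ge k$,*
$$\mathrm{PoE}_1(k,N)\gtrsim\min\{\log k,\tau\log2\tau\},\qquad\mathrm{PoE}_2(k,N)\gtrsim\tau^2.$$

Combining this with Corollary 4 gives our main result.

**Corollary 6.** *For $N\ge k\ge2$,*
$$\mathrm{PoE}_1(k,N)\asymp\min\{\log k,\ \tau\log2\tau\},$$
*and if also $N\ge k\log^2k$, then*
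$$\mathrm{PoE}_2(k,N)\asymp\tau^2 .$$
*In particular, for $\eta\in(0,1]$ and all sufficiently large $k$, the price with $\lceil k^{1+\eta}\rceil$ leaves has order $\eta^{-1}\log(2/\eta)$ for $k$-medians and order $\eta^{-2}$ for $k$-means.*

**Remark 2.** For either objective, the price stays bounded along a sequence $N=N(k)$ if and only if $\liminf_{k\to\infty}\log N/\log k>1$. For $k$-medians, multiplying the number of leaves by any fixed power of $\log k$ improves the price of $k$-leaf trees by only a constant factor.

## 6 Conclusion

We have shown that the loss caused by axis-aligned splits becomes a constant once a tree has $k^{1+\eta}$ leaves, and we have found how that constant depends on $\eta$. One weighted Mondrian construction attains the optimal rates for both objectives. Only the power applied to the features changes.

The analysis does not give the exact order for $k$-means when $N<k\log^2k$, because selecting from the shortlists multiplies the number of leaves by a power of $\log k$. For $2k\le N<k\log^2k$, Theorem 5 and the upper bound of [13] differ by a factor $O((\log\log k)^3)$. It would also be interesting to know how much oblique splits can improve the rate $\tau^2$.

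## 7 Selected Proofs

### 7.1 Proof of Theorem 1

The proof rests on two estimates for a single split, one for the size and one for the error. In both, expectations are conditional on the state of an internal node. Let $W^+$ and $W^-$ be the total weights of its outer and inner children. By (4),
$$W^+\le(1+1/s)\,qW\le\tfrac34W.\tag{5}$$
Write $g=1/\log(1/q)$. Then $g\le5/2$ by (4). For fixed $j$, both $q$ and $g$ are nonincreasing in $\theta$. We set $g=0$ for $\theta\ge U_j$.

**Lemma 7.** *With $\rho=30/s$, we have $\mathbb E\big[(W^+)^{1+\rho}+(W^-)^{1+\rho}\big]\le W^{1+\rho}$.*

*Proof.* Define
$$a=\frac1W\sum_zw_z\mathbf 1_{\{u_j(z)>\theta\}},\qquad b=\frac1W\sum_zw_zJ(z)\mathbf 1_{\{u_j(z)>\theta\}}.$$
Then $W^-/W\le1-a+a/s+b$.

Fix $j$ and a center $z$ in the list with $u=u_j(z)>0$. Let $G=\int_0^ug\,p\theta^{p-1}d\theta$. Since $g$ is nonincreasing,
$$\int_u^\infty(u/\theta)^sg\,p\theta^{p-1}d\theta\le\frac{p}{s-p}\,g(u)u^p\le\frac3sG.$$
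The function $(\theta/u)^s$ is increasing, and its mean under the density $p\theta^{p-1}/u^p$ on $(0,u)$ is $p/(s+p)$. Chebyshev's integral inequality thus gives
$$\int_0^u(\theta/u)^sg\,p\theta^{p-1}d\theta\le\frac p{s+p}G\le\frac2sG.$$
Multiplying these bounds by $w_z/(WZ)$ and summing over $j$ and $z$, we obtain
$$\mathbb Eq\le(1+3/s)\,\mathbb Ea,\qquad\mathbb Eb\le(2/s)\,\mathbb Ea.$$
By (5) and $W^-\le W$,
$$\mathbb E\Big[\Big(\frac{W^+}W\Big)^{1+\rho}+\Big(\frac{W^-}W\Big)^{1+\rho}\Big]\le1+\Big[(3/4)^\rho e^{4/s}-(1-3/s)\Big]\mathbb Ea.$$
Since $30\log(4/3)>8$ and $s\ge30$, we have $(3/4)^\rho e^{4/s}\le e^{-4/s}\le1-3/s$. The bracket is therefore nonpositive. ∎

Now fix $x$, and let $c\in C$ be a nearest center to $x$. At a node on the path of $x$, let $\Delta\ge0$ be the decrease in $\log W$ on passing to the child containing $x$. If $c$ is in the list, let $e^{-P}$ be the factor by which $w_c$ is multiplied in that child, before small weights are set to zero. Call an internal node on the path *active* if $c$ is in its list and $\|x-m\|_p>2\|x-c\|_p$. Put $\phi=\log s$ if $p=1$, and $\phi=s$ if $p=2$.

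**Lemma 8.** *At an active node, $D(x,m)\,\mathbb EP\le72\,\phi\,D(x,c)\,\mathbb E\Delta$.*

*Proof.* If $x$ enters the outer child, then (4) and (5) give
$$\Delta\ge\log(1/q)-1/s\ge\tfrac12\log(1/q).$$
Because $U_j\ge u_j(c)$, the density (3) yields
$$\mathbb E\Delta\ge\frac1{2Z}\sum_j\min\{u_j(x),u_j(c)\}^p.$$
By (2) and the triangle inequality, the vector of these minima has $\ell_p$ norm at least $\|x-m\|_p-\|x-c\|_p\ge\|x-m\|_p/2$. Thus
$$\mathbb E\Delta\ge\frac{D(x,m)}{8Z}.\tag{6}$$

Next fix $j$, and let $\alpha\le\beta$ be the two numbers $u_j(x)$ and $u_j(c)$ in increasing order. We have $P=0$ unless $\alpha\le\theta\le\beta$. In that range,
$$P\le\min\big\{s\,|\log(\theta/u_j(c))|,\ \log s+\log(1/q)\big\},$$
where the first entry is infinite if $u_j(c)=0$. Since $g\le5/2$ and $\log s\ge2$,
$$gP\le3\min\big\{s\,|\log(\theta/u_j(c))|,\ \log s\big\}.$$
We bound $I_j=\int gP\,p\theta^{p-1}d\theta$ in three cases, assuming $\alpha<\beta$ since otherwise $I_j=0$.

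- If $p=1$, then $I_j\le3(\beta-\alpha)\log s$.
- If $p=2$ and $\beta\le2\alpha$, then $|\log(\theta/u_j(c))|\le(\beta-\alpha)/\alpha$ and $\beta^2-\alpha^2\le3\alpha(\beta-\alpha)$. Hence $I_j\le9s(\beta-\alpha)^2$.
- If $p=2$ and $\beta>2\alpha$, then $\beta^2-\alpha^2\le3(\beta-\alpha)^2$. Hence $I_j\le9(\beta-\alpha)^2\log s$.

Summing over $j$ and using (2) gives $\mathbb EP\le9\phi D(x,c)/Z$. Together with (6), this proves the lemma. ∎

*Proof of Theorem 1.* Truncate the tree at any finite depth. By Lemma 7, the sum of $W^{1+\rho}$ over the leaves of the truncated tree has expectation at most $(kL)^{1+\rho}=kL^2$. Every node has $W\ge1$, so this also bounds the expected number of leaves. By monotone convergence, the full tree is almost surely finite and satisfies the same bound.

Between changes of anchor, $W$ shrinks by a factor of at least $4/3$. A path therefore has at most $1+\log_{4/3}(kL)$ anchors, which gives the bound on the shortlists.

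The decrements $\Delta$ along the path of $x$ sum to at most $\log(kL)$. Summing Lemma 8 over the path and using the tower property gives
$$\mathbb E\sum_{\text{active nodes}}D(x,m)\,P\le72\,\phi\,\log(kL)\,D(x,c).\tag{7}$$

If $c$ survives to the leaf, or if some anchor on the path is within distance $2\|x-c\|_p$ of $x$, then $D(x,S(x))\le4D(x,c)$. Otherwise every node on the path whose list contains $c$ is active, and the weight of $c$ falls from $L$ to below $1$. In that case the values of $P$ at active nodes sum to more than $\log L$. Since all anchors on the path belong to $S(x)$, in either case
$$D(x,S(x))\le4D(x,c)+\frac1{\log L}\sum_{\text{active nodes}}D(x,m)\,P.$$
By (7), $\mathbb ED(x,S(x))\le(4+3s\phi)D(x,c)$. The claim follows because $s=30(1+\log k/\log L)$. ∎

### 7.2 Proof of Theorem 3 and Corollary 4

*Proof of Theorem 3.* Build the tree of Theorem 1. Its shortlists have size at most $h_1=2+8\log k$.

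For a set of $h\ge2$ points, Theorem 1 with parameter $h^{1/8}$ gives at most $h^{5/4}$ leaves in expectation, shortlists of size at most $2+5\log h$, and an absolute constant in the error bound. Attach an independent tree of this kind to each leaf, built on that leaf's shortlist. A singleton shortlist needs no tree. Repeat this step once more. The shortlist sizes after these two rounds are at most
$$h_2=2+5\log h_1,\qquad h_3=2+5\log h_2.$$
Then attach the tree of Proposition 2 to each leaf.

Conditioning on one round at a time, the expected number of leaves is at most
$$kL^2\,h_1^{5/4}h_2^{5/4}2^{h_3^3}\lesssim kL^2h_1^{3/2},$$
since $h_3^3=o(\log h_1)$. Each of the last three rounds multiplies the expected error by at most an absolute constant.

Finally, replace each label $y$ by a nearest point $y'\in C$. If $c$ is a nearest center to $x$, then
$$\|x-y'\|_p\le\|x-y\|_p+\|y-c\|_p\le2\|x-y\|_p+\|x-c\|_p.$$
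So this step also loses only a constant factor. ∎

*Proof of Corollary 4.* By (1), we may assume that $k$ exceeds any given absolute constant. By monotonicity we may assume $N\le k^2$, since $1\le\tau\le2$ for $N\ge k^2$.

Suppose $N\ge k\log^2k$. Apply Theorem 3 to optimal centers for $X$, with $L=(N/k)^{1/10}$. The expected number of leaves is $O(k(N/k)^{19/20})$, which is at most $N/3$ for large $k$. The expected cost is $O(\psi_p(\tau))\,\mathrm{OPT}_k(X)$. By Markov's inequality, some outcome has at most $N$ leaves and at most three times the expected cost.

For $p=1$, the bound $O(\log k)$ holds for all $N$ by (1). If $N<k\log^2k$, then $\tau\gtrsim\log k/\log\log k$, so $\psi_1(\tau)\gtrsim\log k$. This covers the remaining range. ∎

## A Proofs

### A.1 Proof of Proposition 2

We use a tournament of the kind found in [10, 11]. Assume $h\ge2$, and let $r=\lceil\log_2h\rceil+1$, so that $2\le r\le h$.

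For each pair of distinct points $y,z\in S$, take $2r-1$ independent votes. A vote selects coordinate $i$ with probability $|y_i-z_i|^p/D(y,z)$ and compares $x_i$ with $(y_i+z_i)/2$. It goes to the point on the same side as $x$. The point that receives the majority *beats* the other. A threshold tree of depth at most $h^3$ performs all of these comparisons.

Let $R(y)$ be the largest value of $D(y,z)$ over the points $z$ that beat $y$, with $R(y)=0$ if there are none. Label each leaf by a minimizer $\hat y$ of $R$.

Let $y$ be a nearest point of $S$ to $x$. If $\hat y\ne y$, then one of the two beats the other. Hence
$$D(y,\hat y)\le\max\{R(y),R(\hat y)\}=R(y).$$
A vote for $z$ against $y$ requires $|y_i-z_i|\le2|x_i-y_i|$, so it has probability at most $4D(x,y)/D(y,z)$. Thus $z$ beats $y$ with probability at most $(16D(x,y)/D(y,z))^r$. Since $h\le2^r$, a union bound gives
$$\mathbb P(R(y)>\lambda)\le(32D(x,y)/\lambda)^r,\qquad\lambda>0.$$
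Integrating yields $\mathbb ER(y)\le64D(x,y)$. Therefore $\mathbb ED(x,\hat y)\le2D(x,y)+2\,\mathbb ER(y)\le130D(x,y)$. ∎

### A.2 Proof of Theorem 5

We first note that $\mathrm{PoE}_p(k,N)\ge1/2$. Take the $n$ standard basis vectors of $\mathbb R^n$ as data, so that $\mathrm{OPT}_k\le n$. Each label has cost less than $1/2$ for at most one of these points. Every tree with $N$ leaves thus has cost at least $(n-N)/2$, and we let $n\to\infty$. It therefore suffices to prove the theorem when $k$ and $\tau$ exceed a large absolute constant.

**The dataset.** Let $M$ be an integer with $8\le M\le\log k$, to be chosen at the end. We work in dimension $k$. A random center $c$ and a noisy copy $x$ of it are generated independently in each coordinate, as follows.

- For $p=1$, the coordinate $c_i$ is uniform on $\{0,1\}$, and $x_i$ is obtained by flipping it with probability $1/M$. Put $t=1/\log M$ and $\nu=k/M$.
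- For $p=2$, the coordinate $c_i$ is uniform on $\{1,\dots,M\}$, and $x_i=c_i\pm\frac12$ with equal probabilities. Put $t=1$ and $\nu=k/4$.

In both cases $\mathbb E[D(x,c)\mid c]=\nu$. Let $\mu_c$ be the law of $x$ given $c$, and let $\mu$ be its unconditional law. We use the same symbols for one-dimensional marginals, and we identify sets with their intersections with the finite grid supporting $\mu$. Each possible value of a coordinate has $\mu$-probability at least $1/(2M)$.

We will fix a set $C$ of $k$ centers and take the dataset with distribution $\frac1k\sum_{c\in C}\mu_c$. These probabilities are rational, so a finite multiset realizes them. Its optimal cost per point is positive and at most $\nu$.

**Lemma 9.** *For every axis-aligned box $B$ and a random center $c$,*
$$\mathbb E\,\mu_c(B)^{1+t}\le\mu(B)^{1+1/(2M)}.$$

*Proof.* Both sides factor over the coordinates. It suffices to treat an interval $I$ containing some but not all values of one coordinate.

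For $p=1$, we have $\mu(I)=1/2$ and $M^{-t}=1/e$. Thus
$$\mathbb E\mu_c(I)^{1+t}\le\frac12\Big(1-\frac1M+\frac1{eM}\Big)\le\frac12\Big(1-\frac1{2M}\Big)\le2^{-1-1/(2M)}.$$

For $p=2$, we have $\mu_c(I)\in\{0,\frac12,1\}$, and at least one of the $M$ values of the center's coordinate gives $\frac12$. With $y=\mu(I)$,
$$\mathbb E\mu_c(I)^2\le y-\frac1{4M}\le y-\frac{y\log(1/y)}{2M}\le y^{1+1/(2M)}.$$
This proves the lemma. ∎

**Choosing the centers.** Put $v=k^{-1/4}$, and let $\mathcal B$ be the family of boxes with $\mu(B)\ge v/(2M)$. Each coordinate that a box restricts multiplies its mass by at most $1-1/(2M)$. Since $v/(2M)\ge1/k$, a box in $\mathcal B$ restricts at most $2M\log k$ coordinates. It follows that $|\mathcal B|\le\exp(O(\log^3k))$.

Draw $k$ independent centers. By Hoeffding's inequality and Lemma 9, with probability at least $1-|\mathcal B|e^{-2k^{1/5}}$,
$$\frac1k\sum_{c\in C}\mu_c(B)^{1+t}\le\mu(B)^{1+1/(2M)}+k^{-2/5}\qquad\text{for all }B\in\mathcal B.\tag{8}$$
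For two independent centers, the mean of $D(c,c')$ is $k/2$ if $p=1$, and $k(M^2-1)/6$ if $p=2$. Hoeffding's inequality shows that, with probability at least $1-k^2e^{-\Omega(k)}$, every two of the sampled centers satisfy
$$D(c,c')\ge M^p\nu/4.\tag{9}$$
Fix a set $C$ satisfying (8) and (9).

**The cost of a tree.** Let $T$ have at most $N$ leaves. Associate with each leaf a center of $C$ nearest to its label. Draw $c$ uniformly from $C$ and then draw $x\sim\mu_c$. Call the outcome *correct* if the leaf containing $x$ is associated with $c$.

At most $1/v$ leaves have $\mu$-mass at least $v$. Together they contribute at most $1/(vk)=k^{-3/4}$ to the probability of a correct outcome.

On the path to any other leaf, consider the first node of $\mu$-mass less than $v$. Let $\mathcal F$ be the family of boxes of these nodes, omitting those of mass zero, which contain no data. The boxes in $\mathcal F$ are disjoint. Each differs in one coordinate from a parent box of mass at least $v$, so each has mass at least $v/(2M)$. Hence $\mathcal F\subset\mathcal B$ and $|\mathcal F|\le2M/v$. By (8), for large $k$,
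$$\frac1k\sum_{B\in\mathcal F}\sum_{c\in C}\mu_c(B)^{1+t}\le v^{1/(2M)}+2Mk^{-3/20}\le2k^{-1/(8M)}.$$

At most $N$ pairs $(B,c)\in\mathcal F\times C$ have the property that some leaf within $B$ is associated with $c$. Hölder's inequality over these pairs gives
$$\mathbb P(\text{correct})\le k^{-3/4}+\Big(2\,(N/k)^t\,k^{-1/(8M)}\Big)^{1/(1+t)}.$$
Let $\ell=\log(2N/k)$, and suppose that
$$\frac{\log k}{8M}\ge t\ell+3.\tag{10}$$
Since $t\le1$, the probability of a correct outcome is then at most $k^{-3/4}+(2e^{-3})^{1/2}\le1/2$.

For an incorrect outcome, (9) and the triangle inequality give $D(c,T(x))\ge M^p\nu/16$. Therefore
$$\mathbb ED(x,T(x))\ge\tfrac12\mathbb ED(c,T(x))-\nu\ge(M^p/64-1)\,\nu.$$
Thus $\mathrm{PoE}_p(k,N)\ge M^p/64-1$ whenever (10) holds.

**Choosing $M$.** Put $r=\log k/(48\ell)=(\tau-1)/48$, which we may assume is large.

For $p=2$, take $M=\lfloor r\rfloor$. The left side of (10) is at least $6\ell\ge\ell+3$, since $\ell\ge\log2$. This gives $\mathrm{PoE}_2(k,N)\gtrsim\tau^2$.

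For $p=1$, take $M=\lfloor\min\{r\log r,\ (\log k)/48\}\rfloor$. Then $M/\log M\le r$, because $y/\log y$ is increasing for $y\ge e$. The left side of (10) is thus at least $\max\{6t\ell,6\}\ge t\ell+3$. This gives $\mathrm{PoE}_1(k,N)\gtrsim\min\{\log k,\tau\log2\tau\}$.

Both choices satisfy $8\le M\le\log k$, which completes the proof. ∎
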